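\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\var}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eop}{\hfill\rule{0.2cm}{0.2cm}\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{On the optimal constant in the local Type I condition\\ for the 3D Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chae and Wolf proved that a solution of the 3D Euler equations with bounded energy in a ball does not blow up there at $t=0$ if $\limsup_{t\to0^-}(-t)\|\nabla v(t)\|_{L^\infty}<1$. We show, for $C^{1,\alpha}$ solutions, that only the largest eigenvalue $\lambda$ of the strain has to be controlled, and that it suffices for $\sup\lambda$ to stay below $1/(-t)$ by a non-integrable margin. In this form the constant $1$ is optimal: for every $m>1$ we construct a finite energy $C^{1,\alpha}$ solution, with $\alpha$ small, which blows up with $(-t)\sup\lambda$ arbitrarily close to $m$. For the Euclidean norm of $\nabla v$ we raise the constant to $\sqrt{3/2}+c\alpha^2$, which lies beyond the reach of the Beale--Kato--Majda criterion. For axisymmetric flows without swirl we find the optimal constant for every matrix norm.

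\medskip
\noindent{\bf keywords:} Euler equations, Type I blow-up, local regularity criterion, optimal constant
\end{abstract}

\section{Introduction}

This paper is concerned with the rate at which singularities can form in the 3D incompressible Euler equations
\begin{align}
\partial_t v+v\cdot\nabla v&=-\nabla p, \label{eul1}\\
\nabla\cdot v&=0. \label{eul2}
\end{align}
Here $v$ is the velocity and $p$ is the pressure. Time runs over $(-1,0)$, and $t=0$ is the possible blow-up time. We write $\omega=\nabla\times v$ for the vorticity, $S=\frac12(\nabla v+\nabla v^\top)$ for the strain, and $B(r)$ for the ball of radius $r$ about the origin.

The Cauchy problem is locally well posed in $W^{2,p_0}(\R^3)$, $3<p_0<\infty$, and in $C^{1,\alpha}\cap L^2$ (see \cite{kat,maj}). In the H\"older class, singularities were first constructed by Elgindi \cite{elg} (see also \cite{egm,cmz}), and they are now known for every $\alpha<1/3$ \cite{shk,che,swzz,bc}. For the recent constructions with smooth data we refer to \cite{zhe,abc}. In the other direction, the Beale--Kato--Majda criterion \cite{bkm} excludes blow-up if
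\begin{equation}\label{bkm}
\int_{-1}^0\|\omega(t)\|_{L^\infty}\,dt<+\infty .
\end{equation}
Chae \cite{cha} observed that the scale invariant condition $\limsup_{t\to0^-}(-t)\|\nabla v(t)\|_{L^\infty(\R^3)}<1$ excludes blow-up as well. Chae and Wolf \cite[Theorem 1.1]{cw1} localized this. They showed that a $W^{2,p_0}$ solution with bounded energy in $B(r)$ stays bounded in $W^{2,p_0}$ on all smaller balls if
\begin{equation}\label{cw}
\limsup_{t\to0^-}(-t)\|\nabla v(t)\|_{L^\infty(B(r))}<1 .
\end{equation}
They later localized \eqref{bkm} itself \cite{cw2}. Chae and Constantin \cite{cc1,cc2} gave Type I criteria in terms of the Hessian of the pressure, whose local versions assume in addition that $v\in L^1_tL^\infty_x$. For $H^3$ solutions in $\R^3$, Ingimarson and Kukavica \cite{ik} recently showed that blow-up forces $\int_{-1}^t\|\omega\|_{L^\infty}ds\ge C^{-1}\log\log\frac1{-t}$ near $t=0$.

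Condition \eqref{cw} works because it makes the vorticity integrable in time. We ask how much of it is needed, and whether the constant $1$ belongs to the equations or only to this argument.

After a translation and the scaling $v\mapsto r^{-1}v(rx,t)$ we may work in $B(1)$. Let $0<\alpha<1$. By a \emph{$C^{1,\alpha}$ solution in $B(1)$} we mean a distributional solution of \eqref{eul1}, \eqref{eul2} in $B(1)\times(-1,0)$ with
\[
v\in L^\infty(-1,0;L^2(B(1)))\cap L^\infty_{\rm loc}([-1,0);C^{1,\alpha}(\overline{B(1)})).
\]
We call it \emph{regular} if $v\in L^\infty(-1,0;C^{1,\alpha}(\overline{B(\rho)}))$ for all $\rho<1$. Upper limits in time are understood as essential upper limits. For a matrix $A$ we denote by $|A|=(\sum A_{ij}^2)^{1/2}$ the Euclidean norm, which is used unless stated otherwise, and by $|A|_{\op}$ the operator norm. Let $\lambda(x,t)$ be the largest eigenvalue of $S(x,t)$, and put
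\[
\Lambda(t)=\sup_{x\in B(1)}\lambda(x,t).
\]
Since $\lambda\le|\nabla v|_{\op}\le|\nabla v|$, the hypothesis of our first theorem is weaker than \eqref{cw} for either norm.

\begin{thm}\label{thm1}
Let $v$ be a $C^{1,\alpha}$ solution in $B(1)$ such that
\begin{equation}\label{margin}
\lim_{t\to0^-}\int_{-1}^t\Big(\frac1{-s}-\Lambda(s)\Big)ds=+\infty .
\end{equation}
This holds in particular if
\begin{equation}\label{onesided}
\limsup_{t\to0^-}(-t)\Lambda(t)<1 .
\end{equation}
Then $v$ is regular. If moreover $v\in L^\infty_{\rm loc}([-1,0);W^{2,p_0}(B(1)))$ with $3<p_0<\infty$, then $v\in L^\infty(-1,0;W^{2,p_0}(B(\rho)))$ for all $\rho<1$.
\end{thm}

The last assertion holds for every regular solution (Lemma \ref{lemW}), so it can be added to each of the criteria below.

In the whole space, \eqref{onesided} implies \eqref{bkm} at once. Condition \eqref{margin} only gives $\|\omega(t)\|_{L^\infty}=o(1/(-t))$, which is not enough for \cite{bkm}, \cite{cw2} or \cite{ik}. It allows, for instance, $(-t)\Lambda(t)=1-\frac12(\log\frac1{-t})^{-1}$ near $t=0$. For the Euclidean norm of the gradient, the bound $\lambda\le\sqrt{2/3}\,|\nabla v|$ reduces every constant below $\sqrt{3/2}$ to \eqref{onesided}. Our second theorem passes this value.

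\begin{thm}\label{thm2}
There is an absolute constant $c_1>0$ such that a $C^{1,\alpha}$ solution in $B(1)$ is regular whenever
\begin{equation}\label{frob}
\limsup_{t\to0^-}(-t)\|\nabla v(t)\|_{L^\infty(B(1))}<\sqrt{3/2}+c_1\alpha^2 .
\end{equation}
\end{thm}

Both theorems are deduced from the following one. It says that under a Type I bound of any size on the strain, a singularity makes the integral in \eqref{bkm} diverge at least logarithmically along a sequence of times.

\begin{thm}\label{thm3}
There is an absolute constant $c_0\in(0,1)$ with the following property. Let $v$ be a $C^{1,\alpha}$ solution in $B(1)$. Suppose that for some $K\ge1$, $C<\infty$ and all $t\in(-1,0)$
\begin{align}
\int_{-1}^t\Lambda(s)\,ds&\le K\log\frac1{-t}+C, \label{typeI}\\
\int_{-1}^t\|\omega(s)\|_{L^\infty(B(1))}\,ds&\le\frac{c_0\alpha}{K}\log\frac1{-t}+C. \label{smallvort}
\end{align}
Then $v$ is regular.
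\end{thm}

Our last theorem shows that these criteria are sharp. Put $D=\operatorname{diag}(1,1,-2)$.

\begin{thm}\label{thm4}
Let $m>1$ and $\var>0$. There are $\alpha_0\in(0,\frac12)$ and $C<\infty$ such that for every $\alpha\in(0,\alpha_0]$ the equations \eqref{eul1}, \eqref{eul2} have a solution
\[
v\in L^\infty(-1,0;L^2(\R^3))\cap L^\infty_{\rm loc}([-1,0);C^{1,\alpha}(\R^3)),
\]
axisymmetric without swirl and with compactly supported vorticity, which satisfies for all $(x,t)\in\R^3\times(-1,0)$
\begin{align}
\min_{0\le a\le m}|(-t)\nabla v(x,t)-aD|&\le\var, \label{ex1}\\
|(-t)\nabla v(0,t)-mD|&\le\var, \label{ex2}\\
(-t)|\omega(x,t)|&\le C\alpha. \label{ex3}
\end{align}
\end{thm}

For $\var<m$ these solutions blow up at the origin, and $|(-t)\Lambda(t)-m|\le\var$. Hence \emph{the constant $1$ in \eqref{onesided} cannot be replaced by any larger constant independent of $\alpha$}. By \eqref{ex3}, the linear dependence on $\alpha$ in \eqref{smallvort} is optimal for every $K>1$. Within the symmetry class of the examples we also obtain the exact constant in \eqref{cw}.

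\begin{cor}\label{cor}
Let $\mathcal N$ be any norm on $3\times3$ matrices. A $C^{1,\alpha}$ solution in $B(1)$ which is axisymmetric about the $x_3$-axis and has no swirl is regular if
\[
\limsup_{t\to0^-}(-t)\sup_{x\in B(1)}\mathcal N(\nabla v(x,t))<\mathcal N(D).
\]
No larger constant has this property for all $\alpha$. Thus the optimal constant is $2$ for the operator norm and $\sqrt6$ for the Euclidean norm.
\end{cor}

Theorem \ref{thm3} is proved by interpolating between two bounds for $\nabla v$. The first is in $L^q$ with $q$ large, and its growth is governed by the vorticity alone. The second is a polynomial bound in $C^\alpha$. Estimates of the first kind go back to \cite{bkm} and were localized in \cite{cw2}. The interpolation of a slowly growing norm with a polynomially growing one is also the last step in \cite{cw1}. We localize on balls that shrink faster than the fluid can enter them, a variant of the change of variables in \cite{cw1}. No result on energy concentration is needed.

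The proof of Theorem \ref{thm4} follows the scheme of C\'ordoba, Mart\'inez-Zoroa and Zheng \cite{cmz}. Infinitely many pairs of vortex rings are prescribed at the blow-up time, each pair is deformed by the larger ones, and the equations are solved backward. It is noted in \cite{cmz} that a power of $x_3$ in the profile of a ring changes its response to the deformation, and the power is kept small there. We use this power to select the Type I constant; it tends to $1/3$ as $m\to1$. We then compute the whole gradient, at every point, up to an arbitrarily small error. The continuum limit of our system of ordinary differential equations is a version of Elgindi's fundamental model \cite{elg}.

\begin{rem}
The following questions remain open. The exponent $\alpha$ in Theorem \ref{thm4} depends on $m$. Moreover, these solutions are not in $W^{2,p_0}$ with $p_0>3$, since axisymmetric flows without swirl of that class do not blow up \cite{dan}. So we do not know the best constant in \eqref{onesided} for one fixed $\alpha$ or for $W^{2,p_0}$ solutions, nor whether $\Lambda(t)\le1/(-t)$ excludes blow-up. Without symmetry, our results place the best constant in \eqref{cw} that is valid for all $\alpha$ in $[1,2]$ for the operator norm and in $[\sqrt{3/2},\sqrt6]$ for the Euclidean norm, but they do not determine it.
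\end{rem}

\begin{rem}
In \cite{cw1} the $W^{2,p_0}$ regularity is stated as a hypothesis at $t=-1$ only. As in \cite{cw2}, we require regularity at all times before $0$. A local statement has to be read in this way, because rough vorticity can enter through the boundary. Indeed, $v=(3,|x_1-3t|,0)$ is a solution with bounded gradient which is smooth in $B(1)$ at $t=-1$, but is not $C^1$ there for $t>-1/3$.
\end{rem}

Section \ref{sec2} contains the local estimates, and Section \ref{sec3} the proofs of Theorems \ref{thm1}--\ref{thm3}. Sections \ref{sec4} and \ref{sec5} are devoted to Theorem \ref{thm4} and Corollary \ref{cor}. The elliptic inequalities that we use are proved in the appendix.

\section{Local estimates for the velocity gradient}\label{sec2}

In this section and the next, $v$ is a $C^{1,\alpha}$ solution in $B(1)$ and $E=\|v\|_{L^\infty(-1,0;L^2(B(1)))}$. The letter $c$ denotes absolute constants, while $C$ may depend on everything except $t$ and the parameter $d$ introduced below. We write $[f]_{\alpha,U}$ for the H\"older seminorm on $U$. Since $S$ is trace free, its eigenvalues lie in $[-2\lambda,\lambda]$, and
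\begin{equation}\label{alg}
\tfrac32\lambda^2\le|S|^2\le6\lambda^2,\qquad |\nabla v|^2=|S|^2+\tfrac12|\omega|^2 .
\end{equation}

The vorticity satisfies $\partial_t\omega+\nabla\cdot(v\otimes\omega-\omega\otimes v)=0$ in distributions, so it has a continuous representative on $B(1)\times[-1,0)$. Mollify this equation in space at scale $\sigma$. The commutator with $v\cdot\nabla$ is $O(\sigma^\alpha)$ locally uniformly. Letting $\sigma\to0$ shows that, along every trajectory $X(s)$ of $v$ in $B(1)$, the vorticity is absolutely continuous and
\begin{equation}\label{lag}
\frac d{ds}\omega(X(s),s)=(\omega\cdot\nabla v)(X(s),s).
\end{equation}

\begin{lem}\label{lemV}
If \eqref{typeI} holds for some $K$, then $\int_{-1}^0\|v(t)\|_{L^\infty(B(R))}\,dt<+\infty$ for every $R<1$.
\end{lem}

\noindent{\bf Proof}: By \eqref{A1} on $B(1)$ with $d=(1-R)(-t)^{1/2}$, and by \eqref{alg},
\[
\|v(t)\|_{L^\infty(B(R))}\le C(-t)^{1/2}\Lambda(t)+C(-t)^{-3/4}.
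\]
By Fubini's theorem and \eqref{typeI},
\[
\int_{-1}^0(-t)^{1/2}\Lambda(t)\,dt=\frac12\int_{-1}^0(-s)^{-1/2}\int_{-1}^s\Lambda(t)\,dt\,ds<+\infty .
\]
This proves the lemma. \eop

Fix $0<\rho<R<1$, and suppose that $V(t)=\|v(t)\|_{L^\infty(B(R))}$ is integrable. Put $d_0=(R-\rho)/2$, and take any $t_0\in(-1,0)$ with $\int_{t_0}^0V\,ds<d_0$. For $0<d\le d_0$ and $t_0\le t<0$ define
\[
B_d(t)=B\Big(R-d-\int_{t_0}^tV(s)\,ds\Big),
\]
so that $B(\rho)\subset B_d(t)\subset B(R)$. Let $X(s)=X(x,t;s)$ be the trajectory with $X(t)=x$. As long as it stays in $B(R)$, we have $|X(s)|\le|x|+\int_s^tV$ for $s\le t$. Therefore
\begin{equation}\label{inv}
x\in B_d(t)\quad\Longrightarrow\quad X(x,t;s)\in B_d(s)\quad\text{for all }s\in[t_0,t].
\end{equation}
The map $x\mapsto X(x,t;s)$ is a volume preserving $C^1$ diffeomorphism of $B_d(t)$ onto its image. We set
\[
\Lambda_R(t)=\sup_{B(R)}\lambda(\cdot,t),\qquad\Omega_R(t)=\|\omega(t)\|_{L^\infty(B(R))}.
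\]

\begin{lem}\label{lemG}
Assume \eqref{typeI}, and let $0<\rho<R<1$ and $2\le q<\infty$. There is an absolute constant $c_*\ge1$ such that for almost all $t\in(-1,0)$
\begin{align}
\|\nabla v(t)\|_{L^q(B(\rho))}&\le C\exp\Big(c_*q\int_{-1}^t\Omega_R\,ds\Big), \label{Lq}\\
[\nabla v(t)]_{\alpha,B(\rho)}&\le C\exp\Big(\int_{-1}^t\Big(3\Lambda_R+\frac{c_*}{\alpha(1-\alpha)}\Omega_R\Big)ds\Big). \label{Hol}
\end{align}
\end{lem}

\noindent{\bf Proof}: By Lemma \ref{lemV} the balls $B_d(t)$ are defined. It suffices to consider $t>t_0$. The functions
\[
F(t)=E+\sup_{0<d\le d_0}d^4\|\omega(t)\|_{L^q(B_d(t))},\qquad
H(t)=E+\sup_{0<d\le d_0}d^4[\omega(t)]_{\alpha,B_d(t)}
\]
are locally bounded on $[t_0,0)$. We apply \eqref{A2} and \eqref{A3} to the pair of balls $B_d(s)\subset B_{d/2}(s)$, whose radii differ by $d/2$. For almost all $s$ and all $d$ this gives
\begin{equation}\label{wCZ}
d^4\|\nabla v(s)\|_{L^q(B_d(s))}\le c_*qF(s),\qquad
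d^4[\nabla v(s)]_{\alpha,B_d(s)}\le\frac{c_*}{\alpha(1-\alpha)}H(s).
\end{equation}

Integrate \eqref{lag} from $t_0$ to $t$ and take the $L^q$ norm over $x\in B_d(t)$. By Minkowski's inequality, \eqref{inv} and the conservation of volume,
\[
\|\omega(t)\|_{L^q(B_d(t))}\le\|\omega(t_0)\|_{L^q(B_d(t_0))}+\int_{t_0}^t\Omega_R(s)\|\nabla v(s)\|_{L^q(B_d(s))}\,ds .
\]
Hence $F(t)\le F(t_0)+c_*q\int_{t_0}^t\Omega_RF\,ds$. Gronwall's lemma and \eqref{wCZ} with $d=d_0$ yield \eqref{Lq}.

Next let $X(s)$ and $Y(s)$ be the trajectories through two distinct points of $B_d(t)$. Since $B_d(s)$ is convex, $\frac d{ds}|X-Y|\ge-2\Lambda_R|X-Y|$. By \eqref{lag}, the difference $w=\omega(X,s)-\omega(Y,s)$ satisfies
\[
w'=w\cdot\nabla v(X,s)+\omega(Y,s)\cdot\big(\nabla v(X,s)-\nabla v(Y,s)\big).
\]
Consequently $Q=|w|/|X-Y|^\alpha$ obeys
\[
Q'\le(1+2\alpha)\Lambda_RQ+\Omega_R[\nabla v(s)]_{\alpha,B_d(s)} .
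\]
We integrate, multiply by $d^4$, and take the supremum over the two points and over $d$. In view of \eqref{wCZ},
\[
H(t)\le H(t_0)+\int_{t_0}^t\Big(3\Lambda_R+\frac{c_*}{\alpha(1-\alpha)}\Omega_R\Big)H\,ds .
\]
Gronwall's lemma and \eqref{wCZ} now give \eqref{Hol}. \eop

\begin{lem}\label{lemW}
Let $v$ be regular, and let $v\in L^\infty_{\rm loc}([-1,0);W^{2,p_0}(B(1)))$ with $3<p_0<\infty$. Then $v\in L^\infty(-1,0;W^{2,p_0}(B(\rho)))$ for all $\rho<1$.
\end{lem}

\noindent{\bf Proof}: Let $\rho<R<1$. Both $v$ and $\nabla v$ are bounded in $B(R)\times(-1,0)$. So the balls $B_d(t)$ are defined, and $|\nabla_xX(x,t;s)|\le C$ in \eqref{inv}. Differentiating the identity
\[
\omega(x,t)=\omega(X(x,t;t_0),t_0)+\int_{t_0}^t(\omega\cdot\nabla v)(X(x,t;s),s)\,ds
\]
with respect to $x$, we find
\[
\|\nabla\omega(t)\|_{L^{p_0}(B_d(t))}\le C+C\int_{t_0}^t\|\nabla^2v(s)\|_{L^{p_0}(B_d(s))}\,ds .
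\]
Put $J(t)=E+\sup_{0<d\le d_0}d^4\|\nabla\omega(t)\|_{L^{p_0}(B_d(t))}$. By \eqref{A4} we have $d^4\|\nabla^2v(s)\|_{L^{p_0}(B_d(s))}\le CJ(s)$. Thus $J(t)\le C+C\int_{t_0}^tJ\,ds$, so $J$ is bounded, and the assertion follows. \eop

\section{Proof of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}}\label{sec3}

\noindent{\bf Proof of Theorem \ref{thm3}}: We take $c_0=1/(384c_*)$. Put $\gamma=\min\{\alpha,\frac12\}$ and $q=48K/\gamma$. Then $v$ is a $C^{1,\gamma}$ solution, and the coefficient $\eta=c_0\alpha/K$ in \eqref{smallvort} is at most $2c_0\gamma/K$. Hence
\[
c_*q\eta\le96c_*c_0=\frac14,\qquad 3K+\frac{c_*\eta}{\gamma(1-\gamma)}\le3K+4c_*c_0\le4K .
\]
Let $\rho<1$. Lemma \ref{lemG}, with $\gamma$ in place of $\alpha$, gives
\[
\|\nabla v(t)\|_{L^q(B(\rho))}\le C(-t)^{-1/4},\qquad[\nabla v(t)]_{\gamma,B(\rho)}\le C(-t)^{-4K}.
\]
We apply \eqref{A5} with $\ell=\rho(-t)^{4K/\gamma}$. Since $\ell^{-3/q}=C(-t)^{-1/4}$ and $\ell^\gamma=C(-t)^{4K}$, we obtain
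\[
\|\nabla v(t)\|_{L^\infty(B(\rho))}\le C(-t)^{-1/2}.
\]
As $\rho<1$ was arbitrary, $\Lambda_R$ and $\Omega_R$ are integrable on $(-1,0)$ for every $R<1$. A second application of Lemma \ref{lemG}, now with the exponent $\alpha$, shows that $\|\nabla v(t)\|_{L^2(B(\rho))}$ and $[\nabla v(t)]_{\alpha,B(\rho)}$ are bounded. Together with the energy bound, this proves that $v$ is regular. \eop

In the next two proofs we apply Theorem \ref{thm3}, after rescaling, in an arbitrary smaller ball $B(\rho)$.

\medskip
\noindent{\bf Proof of Theorem \ref{thm1}}: The integral in \eqref{margin} is bounded from below, so \eqref{typeI} holds with $K=1$. Let $\rho<R<1$. By Lemma \ref{lemV} and \eqref{inv}, a trajectory which is in $B(\rho)$ at a time $t>t_0$ stays in $B(R)$ during $[t_0,t]$. Along it $\frac d{ds}|\omega|\le\Lambda|\omega|$, by \eqref{lag}. Hence
\[
(-t)\|\omega(t)\|_{L^\infty(B(\rho))}\le C\exp\Big(-\int_{-1}^t\Big(\frac1{-s}-\Lambda(s)\Big)ds\Big)\longrightarrow0\qquad\text{as }t\to0^- .
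\]
So \eqref{smallvort} holds in $B(\rho)$, and $v$ is regular by Theorem \ref{thm3}. The last assertion is Lemma \ref{lemW}. \eop

\noindent{\bf Proof of Theorem \ref{thm2}}: Put $\eta=c_0\alpha/8$ and $c_1=c_0^2/192$. Then $c_1\alpha^2=\eta^2/3$ and $(\sqrt{3/2}+\eta^2/3)^2\le\frac32+\eta^2$. By \eqref{frob} and \eqref{alg}, for almost all $s$ close to $0$ we have in $B(1)$
\begin{equation}\label{ellipse}
\big((-s)\lambda\big)^2\le1+\tfrac23\eta^2-\tfrac13\big((-s)|\omega|\big)^2 .
\end{equation}
In particular \eqref{typeI} holds with $K=2$. Let $\rho<R<1$, and take $t_0$ in \eqref{inv} so close to $0$ that \eqref{ellipse} holds on $(t_0,0)$. Along a trajectory which is in $B(\rho)$ at time $t$, the function $w(s)=(-s)|\omega(X(s),s)|$ satisfies
\[
(-s)w'\le\big((-s)\lambda-1\big)w .
\]
Where $w\ge2\eta$, \eqref{ellipse} gives $(-s)\lambda\le1-\eta^2/3$. It follows that
\[
w(t)\le\max\big\{2\eta,\ w(t_0)(t/t_0)^{\eta^2/3}\big\},
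\]
and $w(t_0)\le\Omega_R(t_0)$. Therefore $\limsup_{t\to0^-}(-t)\|\omega(t)\|_{L^\infty(B(\rho))}\le2\eta<c_0\alpha/2$. So \eqref{smallvort} holds in $B(\rho)$ with $K=2$, and Theorem \ref{thm3} applies. \eop

\section{A system of ordinary differential equations for the strain}\label{sec4}

We turn to Theorem \ref{thm4}. We may assume that $0<\var<\min\{m-1,m/4\}$. Put
\[
\kappa=\frac2m,\qquad m_1=m-\var,\qquad\text{so that}\qquad \kappa<2,\quad m_1>1,\quad\kappa m_1\ge\frac32 .
\]
From now on $C$ denotes constants depending only on $m$ and $\var$, and $\tau=-t$.

In the next lemma, $b_n$ stands for the strain that the $n$th pair of rings induces at the origin. Then $a_n$ is the strain felt by that pair, and $\phi_n$ measures its deformation between the times $-\tau$ and $0$.

\begin{lem}\label{lemODE}
Let $L=100m^2/\var$. There is $\delta=\delta(m,\var)\in(0,\frac12)$ with the following property. Let $h,T\in(0,\delta]$, and let $b_0,\dots,b_N$ be nonnegative continuous functions on $[0,T]$. For $0\le n\le N+1$ put
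\begin{equation}\label{defa}
a_n=\sum_{j<n}b_j,\qquad\phi_n(\tau)=\int_0^\tau a_n\,d\tau',\qquad s_n=e^{hn}\tau .
\end{equation}
Assume that for $0\le n\le N$
\begin{equation}\label{hypb}
\begin{aligned}
b_n&\le(1+\delta)he^{hn}e^{-\kappa\phi_n}&&\text{on }[0,T],\\
b_n&\ge(1-\delta)he^{hn}e^{-\kappa\phi_n}&&\text{wherever }\phi_n\le1/\delta .
\end{aligned}
\end{equation}
Then for $0\le n\le N+1$ we have $\tau a_n\le m+\var$ on $[0,T]$, and
\begin{equation}\label{lower}
\tau a_n\ge m_1,\qquad\phi_n\ge m_1\log(s_n/L)\qquad\text{wherever }s_n\ge L .
\end{equation}
\end{lem}

\noindent{\bf Proof}: We compare $\phi_n$ and $\tau a_n$ with the values at $s_n$ of
\[
\Phi(s)=m\log\Big(1+\frac sm\Big),\qquad P(s)=s\Phi'(s)=\frac{ms}{m+s}.
\]
These functions satisfy $P'=e^{-\kappa\Phi}$ and $|(sP')'|\le1$. The choice of $L$ gives $P(L)\ge m-\var/2$ and $\Phi(L)\ge1$.

\emph{The range $s_n\le2L$.} Note that $\sum_{j<n}hs_j\le s_n$. Hence \eqref{hypb} gives $a_n\le2e^{hn}$ and $\phi_n\le2s_n$. If $\delta\le1/(4L)$, both inequalities in \eqref{hypb} are therefore available for all indices $j<n$. Define the nondecreasing function
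\[
\theta(s)=\sup\big\{|\phi_n(\tau)-\Phi(e^{hn}\tau)|:\ 0\le n\le N+1,\ 0\le\tau\le T,\ e^{hn}\tau\le s\big\}.
\]
For $j<n$ we have
\[
|\tau b_j-hs_jP'(s_j)|\le hs_j\big(\delta+2\theta(s_n)\big).
\]
Since $\int_{s_j}^{s_{j+1}}ds/s=h$ and $|(sP')'|\le1$, we also have
\[
|P(s_{j+1})-P(s_j)-hs_jP'(s_j)|\le h(s_{j+1}-s_j).
\]
We sum over $j<n$ and use $h\le\delta$ and $P(s_0)\le\tau$ to get
\begin{equation}\label{ode1}
|\tau a_n-P(s_n)|\le2s_n\big(\delta+\theta(s_n)\big)+\tau .
\end{equation}
Dividing by $\tau$ and integrating in $\tau$, we find
\[
\theta(s)\le2\int_0^s(\delta+\theta)\,ds'+\delta\qquad\text{for }s\le2L .
\]
By Gronwall's lemma, $\delta+\theta(2L)\le2\delta e^{4L}$. We now fix $\delta$ so small that this bound and \eqref{ode1} imply
\begin{equation}\label{ode2}
|\phi_n-\Phi(s_n)|\le1,\qquad|\tau a_n-P(s_n)|\le\var/2\qquad\text{wherever }s_n\le2L .
\end{equation}
In particular $\tau a_n\le m+\var/2$ in this range.

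\emph{The range $s_n\ge L$.} Let $k\le n$ be the least index with $s_k\ge L$. Since $s_0=\tau<L$ and $e^h<2$, we have $s_k\le2L$. By \eqref{ode2},
\[
\tau a_n\ge\tau a_k\ge P(L)-\var/2\ge m_1 .
\]
Integrating this from $Le^{-hn}$ to $\tau$ and using \eqref{ode2} again, we obtain
\[
\phi_n\ge\Phi(L)-1+m_1\log(s_n/L).
\]
This proves \eqref{lower}. The same inequality holds for every index $j\ge k$. Since $e^{-\kappa\Phi(L)}\le m^2/L^2$ and $\kappa m_1\ge3/2$, it gives
\[
\sum_{k\le j<n}\tau b_j\le\frac{2e^2m^2}{L^2}\sum_{j\ge k}hs_j\Big(\frac{s_j}L\Big)^{-3/2}
\le\frac{2e^2m^2}{L}\cdot\frac{h}{1-e^{-h/2}}\le\frac{6e^2m^2}L\le\frac\var2 .
\]
Adding $\tau a_k\le m+\var/2$ completes the proof. \eop

Under the hypotheses of Lemma \ref{lemODE} we have $e^{-\phi_n}\le C(1+s_n)^{-m_1}$. Put
\[
\mu_n=he^{hn}e^{-\phi_n},\qquad\nu_n=(1+\phi_n)\mu_n .
\]
Then $\nu_n\le Che^{hn}(1+s_n)^{-(1+m_1)/2}$ and $b_n\le Che^{hn}(1+s_n)^{-3/2}$. Since $m_1>1$, it follows that
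\begin{equation}\label{small}
\mu_n\le C\tau^{-m_1}e^{-(m_1-1)hn},\qquad\tau\nu_n\le Ch,\qquad\int_0^T(\nu_n+b_n)\,d\tau\le Ch .
\end{equation}

We next choose a ring profile that produces the exponential law in \eqref{hypb}. For $r,z>0$ let
\[
\mathcal K(r,z)=\frac32\,\frac{r^2z}{(r^2+z^2)^{5/2}} .
\]

\begin{lem}\label{lemProf}
There is a nonnegative $W\in C_c^\infty((0,\infty)^2)$ such that
\[
G(\phi)=\int_0^\infty\!\!\int_0^\infty\mathcal K(e^{-\phi}r,e^{2\phi}z)\,W(r,z)\,dr\,dz
\]
satisfies $G(\phi)\le e^{-\kappa\phi}$ for all $\phi\ge0$, and $G(\phi)\ge(1-\delta/2)e^{-\kappa\phi}$ for $0\le\phi\le1/\delta$.
\end{lem}

\noindent{\bf Proof}: Let $\beta=(\kappa-1)/3\in(-\frac13,\frac13)$. We take
\[
W(r,z)=(z/r)^\beta\,\chi(z/r)\,\psi(r^2z),
\]
where $\chi,\psi\in C_c^\infty(0,\infty)$, $0\le\chi\le1$ and $\psi\ge0$. Substitute $e^{-\phi}r=r'$ and $e^{2\phi}z=ur'$. Since $\int_0^\infty\psi(ur'^3)\,dr'/r'=\frac13\int_0^\infty\psi(s)\,ds/s$, we obtain
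\[
G(\phi)=e^{-(1+3\beta)\phi}\cdot\frac12\int_0^\infty\psi(s)\frac{ds}s\cdot\int_0^\infty\frac{u^{1+\beta}}{(1+u^2)^{5/2}}\,\chi(e^{-3\phi}u)\,du .
\]
Here $1+3\beta=\kappa$, and the last integral converges when $\chi$ is replaced by $1$. Normalize $\psi$ so that the right-hand side then equals $e^{-\kappa\phi}$. Finally, take $\chi=1$ on a sufficiently large compact subinterval of $(0,\infty)$. \eop

\section{Proof of Theorem \ref{thm4} and Corollary \ref{cor}}\label{sec5}

We use cylindrical coordinates $(r,\vartheta,z)$ about the $x_3$-axis. For an axisymmetric flow without swirl, $v=v_re_r+v_ze_z$ and $\omega=\omega_\vartheta e_\vartheta$, and the quotient $\omega_\vartheta/r$ is constant along trajectories. Smooth finite energy data of this class with compactly supported vorticity generate a smooth solution for all times \cite{uy,dan}. By reversibility this includes negative times.

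\medskip
\noindent{\bf Proof of Theorem \ref{thm4}}: Let $\delta$ and $W$ be as in Lemmas \ref{lemODE} and \ref{lemProf}. Put
\[
h=\frac{6\alpha}{m_1-1}.
\]
We shall require $h\le\delta$ and finitely many other smallness conditions on $h$, all depending only on $m$ and $\var$. They determine $\alpha_0$. No constant $C$ below depends on $h$ or $N$.

\medskip
\emph{Step 1. Smooth approximations.} For $n\ge0$ define
\[
\omega_n(x,0)=-he^{hn}\operatorname{sgn}(z)\,W(4^nr,4^n|z|)\,e_\vartheta .
\]
Fix $N$, and let $v=v^N$ be the smooth finite energy solution on $\R^3\times(-\infty,0]$ whose vorticity at $t=0$ is $\sum_{n=0}^N\omega_n(\cdot,0)$. By uniqueness, $v_r$ is even and $v_z$ is odd in $z$. So the axis and the plane $z=0$ are invariant under the flow.

Write $\omega_n(x,0)=g_n(x,0)(-x_2,x_1,0)$. Let $g_n(x,t)$ be transported by $v$, and set $\omega_n=g_n\,(-x_2,x_1,0)$. Let $v_n$ be the velocity given by the Biot--Savart law for $\omega_n$. Then $\omega=\sum_{n\le N}\omega_n$ and $v=\sum_{n\le N}v_n$. In Steps 1--4 all fields are evaluated at the time $t=-\tau$.

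By symmetry, $v_n(0)=0$ and $\nabla v_n(0)=b_n(\tau)D$ for some scalar $b_n$. On the axis the Biot--Savart law reads
\[
v_{n,z}(0,z)=\frac12\int_\R\int_0^\infty\frac{r'^2\,\omega_{n,\vartheta}(r',z')}{(r'^2+(z-z')^2)^{3/2}}\,dr'dz' .
\]
We differentiate at $z=0$, and recall that $\omega_{n,\vartheta}$ is odd in $z$ and nonpositive for $z>0$. This gives $b_n=\iint_{r,z>0}\mathcal K\,|\omega_n|\,dr\,dz\ge0$. The measure $|\omega_n|\,dr\,dz=|g_n|\,r\,dr\,dz$ is transported by the flow, and $\mathcal K$ is homogeneous of degree $-2$. Hence
\begin{equation}\label{bn}
b_n(\tau)=he^{hn}\int_0^\infty\!\!\int_0^\infty\mathcal K(4^n\bar r,4^n\bar z)\,W(r,z)\,dr\,dz ,
\end{equation}
where $(\bar r,\bar z)$ is the position at time $-\tau$ of the particle located at $(4^{-n}r,4^{-n}z)$ at time $0$. Define $a_n$, $\phi_n$ by \eqref{defa}, and $\mu_n$, $\nu_n$ as in Section \ref{sec4}.

The deviation of the flow from the linear field $a_nDx$ on the $n$th pair of rings is measured by the continuous function
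\[
\sigma_n(\tau)=\max_{x\in\supp\omega_n}\Big\{|\nabla v(x)-a_nD|+\frac{|v_z(x)+2a_nz|}{|z|}\Big\}.
\]
Let $T$ be the largest number in $(0,\delta]$ such that
\begin{equation}\label{boot}
\int_0^T\sigma_n\,d\tau\le\frac\delta{20}\qquad\text{for all }n\le N .
\end{equation}
We shall show that $T=\delta$. In Steps 2 and 3 we assume $0\le\tau\le T$.

\medskip
\emph{Step 2. The shape of the rings.} Since $v_r/r=e_\vartheta\cdot(e_\vartheta\cdot\nabla v)$, we have $|v_r/r-a_n|\le\sigma_n$ on $\supp\omega_n$. Integrating along the trajectories in \eqref{bn} and using \eqref{boot}, we get
\begin{equation}\label{pos}
\Big|\log\frac{4^n\bar r}{e^{-\phi_n}r}\Big|\le\frac\delta{20},\qquad
\Big|\log\frac{4^n\bar z}{e^{2\phi_n}z}\Big|\le\frac\delta{20}\qquad\text{for }(r,z)\in\supp W .
\end{equation}
As $|r\partial_r\log\mathcal K|\le3$ and $|z\partial_z\log\mathcal K|\le4$, it follows from \eqref{bn} that
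\[
e^{-7\delta/20}\,he^{hn}G(\phi_n)\le b_n\le e^{7\delta/20}\,he^{hn}G(\phi_n).
\]
By Lemma \ref{lemProf}, this implies \eqref{hypb}. Thus Lemma \ref{lemODE} and \eqref{small} hold on $[0,T]$.

Put $\rho_n=4^{-n}e^{2\phi_n}$. Then $\rho_0=1$, and by \eqref{small}, for $h$ small,
\begin{equation}\label{geom}
\frac{\rho_{n+1}}{\rho_n}=\frac14\exp\Big(2\int_0^\tau b_n\,d\tau'\Big)\le\frac12 .
\end{equation}
By \eqref{pos} there is $C_0=C_0(m,\var)$ such that
\begin{equation}\label{support}
r\le C_04^{-n}e^{-\phi_n},\qquad C_0^{-1}\rho_n\le|z|\le|x|\le C_0\rho_n\qquad\text{on }\supp\omega_n .
\end{equation}
On $\supp\omega_n$ we also have $|\nabla v|_{\op}\le2a_n+\sigma_n$. Hence the differential of the flow from time $-\tau$ to time $0$ has operator norm at most $2e^{2\phi_n}$ there. This gives
\[
|g_n|\le Che^{hn}4^n,\qquad|\nabla g_n|\le Che^{hn}16^ne^{2\phi_n}.
\]
Combining these bounds with the bound for $r$ in \eqref{support}, we obtain
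\begin{equation}\label{omn}
\|\omega_n\|_{L^\infty}\le C\mu_n,\qquad
\|\nabla\omega_n\|_{L^\infty}\le Che^{hn}4^ne^{\phi_n}=C\mu_ne^{4\phi_n}\rho_n^{-1}.
\end{equation}

\medskip
\emph{Step 3. The interaction of the rings.} Up to a term bounded by $c|\omega_n(x)|$, the gradient $\nabla v_n(x)$ is a singular integral of $\omega_n$. Its kernel is homogeneous of degree $-3$ and has mean zero on spheres. We split this integral at the distances $\rho_ne^{-4\phi_n}$ and $\rho_n$ from $x$. By \eqref{support} and \eqref{omn}, the three parts are bounded by $C\mu_n$, $C\mu_n\phi_n$ and $C\mu_n$. Hence $\|\nabla v_n\|_{L^\infty}\le C\nu_n$.

Directly from the Biot--Savart law and \eqref{support} we also have $\|v_n\|_{L^\infty}\le C\mu_n\rho_n$, and
\[
|\nabla^2v_n(x)|\le\frac{C\mu_n}{\rho_n}\quad\text{if }|x|\le\frac{\rho_n}{2C_0},\qquad
|\nabla v_n(x)|\le\frac{C\mu_n\rho_n^3}{|x|^3}\quad\text{if }|x|\ge2C_0\rho_n .
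\]
Since $v_n(0)=0$ and $\nabla v_n(0)=b_nD$, these bounds imply, for all $x\ne0$,
\begin{align}
|\nabla v_n(x)-b_nD|+\frac{|v_n(x)-b_nDx|}{|x|}&\le C\nu_n\frac{|x|}{\rho_n}, \label{in}\\
|\nabla v_n(x)|+\frac{|v_n(x)|}{|x|}&\le C\nu_n\frac{\rho_n}{|x|}. \label{out}
\end{align}
Let $x\in\supp\omega_n$. We apply \eqref{in} to $v_j$ for $j<n$, and \eqref{out} to $v_j$ for $j\ge n$. By \eqref{geom} and \eqref{support},
\[
\sigma_n\le C\sum_{j=0}^N2^{-|j-n|}\nu_j .
\]
So \eqref{small} gives $\int_0^T\sigma_n\,d\tau\le Ch$. For $h$ small this is at most $\delta/40$, and the maximality of $T$ forces $T=\delta$.

\medskip
\emph{Step 4. Bounds independent of $N$.} Let $0<\tau\le\delta$ and $x\ne0$. Let $n\in\{0,\dots,N+1\}$ be the number of indices $j\le N$ with $\rho_j>|x|$. By \eqref{geom}, we have $|x|/\rho_j\le2^{j+1-n}$ for $j<n$, and $\rho_j/|x|\le2^{n-j}$ for $j\ge n$. Hence \eqref{in}, \eqref{out} and \eqref{small} give
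\begin{equation}\label{grad}
\tau|\nabla v(x)-a_nD|\le C\max_{j\le N}\tau\nu_j\le Ch .
\end{equation}
At the origin $\nabla v(0)=a_{N+1}D$, so \eqref{grad} holds there with $n=N+1$. We now use Lemma \ref{lemODE}, together with $|D|=\sqrt6$ and the symmetry of $D$. For $h$ small we obtain
\begin{equation}\label{final}
\begin{gathered}
\min_{0\le a\le m}|\tau\nabla v(x)-aD|\le3\var,\qquad\tau|\omega(x)|\le Ch\qquad\text{for all }x\in\R^3,\\
|\tau\nabla v(0)-mD|\le3\var\qquad\text{if }e^{h(N+1)}\tau\ge L .
\end{gathered}
\end{equation}

Next, \eqref{geom} gives $e^{2\phi_n}\le2^n$, and we may assume that $e^{2h}\le2$. By \eqref{omn}, \eqref{small} and the definition of $h$,
\[
\|\omega_n\|_{L^\infty}\le C\tau^{-m_1}e^{-6\alpha n},\qquad\|\nabla\omega_n\|_{L^\infty}\le C\,8^n .
\]
Since $\alpha\le\frac12$, it follows that
\[
[\omega_n]_{\alpha,\R^3}\le2\|\omega_n\|_{L^\infty}^{1-\alpha}\|\nabla\omega_n\|_{L^\infty}^\alpha\le C\tau^{-m_1}(8e^{-3})^{\alpha n}.
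\]
These bounds are summable in $n$, because $8<e^3$. Finally, $\supp\omega\subset\overline{B(C_0)}$, and by the conservation of energy
\[
\|v\|_{L^2}\le c\sum_{n\le N}\|\omega_n(\cdot,0)\|_{L^{6/5}}\le C\sum_{n\ge0}e^{hn}4^{-5n/2}\le C .
\]

\medskip
\emph{Step 5. The limit $N\to\infty$.} Let $I$ be a compact subinterval of $[-\delta,0)$. By Step 4, the vorticities $\omega^N$ of $v^N$ are bounded in $L^\infty(I;C^\alpha(\R^3))$ and are supported in a fixed ball. By the Schauder estimate, $v^N$ is bounded in $L^\infty(I;C^{1,\alpha}(\R^3))$. The vorticity equation then bounds $\partial_t\omega^N$ in $L^\infty(I;W^{-1,\infty}(\R^3))$. So the $\omega^N$ are equicontinuous on $\R^3\times I$.

By the Arzel\`a--Ascoli theorem and interpolation, a subsequence converges in $C(I;C^{\alpha/2}(\R^3))$ for every such $I$. The velocities then converge in $C(I;C^1(\R^3)\cap L^2(\R^3))$. Their limit $v$ solves \eqref{eul1}, \eqref{eul2} in $\R^3\times(-\delta,0)$. It inherits the symmetry, the bounds of Step 4, and all three inequalities in \eqref{final}, the last one for every $\tau\in(0,\delta]$.

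The solution $\delta v(x,\delta t)$ is defined for $t\in[-1,0)$ and satisfies \eqref{ex1}--\eqref{ex3} with $3\var$ in place of $\var$. Since $\var$ can be taken arbitrarily small, the theorem is proved. \eop

\noindent{\bf Proof of Corollary \ref{cor}}: Let $x\in B(1)$ have the coordinates $r>0$ and $z$. Let $A$ be the mean value of $\nabla v(\cdot,t)$ over the disc $\{y_1^2+y_2^2<r^2,\ y_3=z\}\subset B(1)$. The matrix $A$ is trace free and commutes with all orthogonal maps that fix $e_z$. Hence $A=aD$ for some $a$. The divergence theorem on the disc gives $a=v_r(x,t)/r$. By the convexity of $\mathcal N$,
\[
\Big|\frac{v_r(x,t)}r\Big|\,\mathcal N(D)\le\sup_{B(1)}\mathcal N(\nabla v(\cdot,t)).
\]
So there is $\eta>0$ such that $(-t)|v_r/r|\le1-\eta$ in $B(1)$ for almost all $t$ close to $0$.

The hypothesis also implies \eqref{typeI} for some $K\ge1$. Since $\omega\cdot\nabla v=(v_r/r)\omega$, we deduce from \eqref{lag} and \eqref{inv} that $\|\omega(t)\|_{L^\infty(B(\rho))}\le C(-t)^{-1+\eta}$ for every $\rho<1$, with $C$ depending on $v$ and $\rho$. By Theorem \ref{thm3}, $v$ is regular.

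The optimality follows from \eqref{ex1} and \eqref{ex2} on taking $m$ close to $1$ and $\var$ small. \eop

\appendix
\section{Elliptic inequalities on a ball}

\begin{lem}\label{lemA}
Let $0<d<R\le1$, $0<\alpha<1$ and $2\le q<\infty$. Let $u\in C^{1,\alpha}(\overline{B(R)})$ be divergence free, with vorticity $\omega$ and strain $S$. Put $E=\|u\|_{L^2(B(R))}$ and $B'=B(R-d)$. Then, with an absolute constant $c$,
\begin{align}
\|u\|_{L^\infty(B')}&\le cd\,\|S\|_{L^\infty(B(R))}+cd^{-3/2}E, \label{A1}\\
\|\nabla u\|_{L^q(B')}&\le cq\,\|\omega\|_{L^q(B(R))}+cd^{-4}E, \label{A2}\\
[\nabla u]_{\alpha,B'}&\le\frac c{\alpha(1-\alpha)}[\omega]_{\alpha,B(R)}+cd^{-4}E. \label{A3}
\end{align}
If $u\in W^{2,q}(B(R))$, then also
\begin{equation}\label{A4}
\|\nabla^2u\|_{L^q(B')}\le cq\,\|\nabla\omega\|_{L^q(B(R))}+cd^{-4}E .
\end{equation}
\end{lem}

\noindent{\bf Proof}: Fix $\zeta\in C_c^\infty(B(1))$ with $\zeta=1$ near the origin, and put $\Gamma_d(x)=\zeta(x/d)/(4\pi|x|)$. Then $-\Delta\Gamma_d=\delta_0-\psi_d$, where $\psi_d=d^{-3}\psi(\cdot/d)$ for a fixed $\psi\in C_c^\infty(B(1))$. In $B'$ we therefore have
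\[
u=\psi_d*u+\Gamma_d*(-\Delta u),\qquad-\Delta u=\nabla\times\omega=-2\nabla\cdot S .
\]
By the Cauchy--Schwarz inequality, $\|\nabla^k(\psi_d*u)\|_{L^\infty(B')}\le cd^{-3/2-k}E$ for $k=0,1,2$. This accounts for the last term in each of the four inequalities. Since $\|\nabla\Gamma_d\|_{L^1}\le cd$, we obtain \eqref{A1}.

The components of $\nabla(u-\psi_d*u)$ are linear combinations of the operators
\[
\mathcal Tf=\partial_i\partial_j\Gamma_d*f=\partial_i\partial_j(-\Delta)^{-1}(f-\psi_d*f)
\]
applied to the components of $\omega$. The values of $\mathcal Tf$ in $B'$ depend only on the values of $f$ in $B(R)$. By the Calder\'on--Zygmund theorem \cite{ste}, the norm of $\mathcal T$ on $L^q(\R^3)$ is at most $cq$. Extending $\omega$, or $\nabla\omega$, by zero, we get \eqref{A2} and \eqref{A4}.

For \eqref{A3} we extend $\omega$ by composing it with the nearest point projection onto $\overline{B(R)}$, which preserves the H\"older seminorm. Let $k=\partial_i\partial_j\Gamma_d$ away from the origin. Then $|k(y)|+|y||\nabla k(y)|\le c|y|^{-3}$. By the divergence theorem, $|\int_{|y|>\sigma}k\,dy|\le c$ for all $\sigma>0$. Since $\mathcal T$ annihilates constants,
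\[
\mathcal Tf(x)=\int k(x-y)\big(f(y)-f(x)\big)\,dy .
\]
Let $\sigma=|x-x'|$. The region $|y-x|<2\sigma$ contributes at most $c\alpha^{-1}\sigma^\alpha[f]_{\alpha,\R^3}$ to each of $\mathcal Tf(x)$ and $\mathcal Tf(x')$. The rest of the difference $\mathcal Tf(x)-\mathcal Tf(x')$ equals
\[
\int_{|y-x|\ge2\sigma}\big(k(x-y)-k(x'-y)\big)\big(f(y)-f(x')\big)\,dy+\big(f(x')-f(x)\big)\int_{|y|\ge2\sigma}k\,dy ,
\]
and is bounded by $c(1-\alpha)^{-1}\sigma^\alpha[f]_{\alpha,\R^3}$. This proves \eqref{A3}. \eop

\begin{lem}
Let $0<\ell\le\rho$, $0<\gamma<1$ and $1\le q<\infty$. For all $f\in C^\gamma(\overline{B(\rho)})$,
\begin{equation}\label{A5}
\|f\|_{L^\infty(B(\rho))}\le c\,\ell^{-3/q}\|f\|_{L^q(B(\rho))}+\ell^\gamma[f]_{\gamma,B(\rho)} .
\end{equation}
\end{lem}

\noindent{\bf Proof}: For $x\in B(\rho)$, the set $\{y\in B(\rho):|y-x|<\ell\}$ has measure at least $\ell^3/c$. Average the inequality $|f(x)|\le|f(y)|+\ell^\gamma[f]_{\gamma,B(\rho)}$ over this set, and apply H\"older's inequality. \eop

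\begin{thebibliography}{99}

\bibitem{abc} L. Alp\"oge, T. Buckmaster and M. P. Coiculescu, \emph{Finite-time singularity formation for the three-dimensional Euler equations}, arXiv:2611.26772.

\bibitem{bc} J. Bang and A. Cheskidov, \emph{Sharp finite-time blow-up for unforced axisymmetric Euler without swirl via multiscale data}, arXiv:2611.18151.

\bibitem{bkm} J. T. Beale, T. Kato and A. Majda, \emph{Remarks on the breakdown of smooth solutions for the 3-D Euler equations}, Comm. Math. Phys. 94 (1984), 61--66.

\bibitem{cha} D. Chae, \emph{On the generalized self-similar singularities for the Euler and the Navier--Stokes equations}, J. Funct. Anal. 258 (2010), 2865--2883.

\bibitem{cc1} D. Chae and P. Constantin, \emph{On a Type I singularity condition in terms of the pressure for the Euler equations in $\R^3$}, arXiv:2012.11948.

\bibitem{cc2} D. Chae and P. Constantin, \emph{Remarks on type I blow up for the 3D Euler equations and the 2D Boussinesq equations}, arXiv:2103.10672.

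\bibitem{cw1} D. Chae and J. Wolf, \emph{On the local Type I conditions for the 3D Euler equations}, arXiv:1707.00377.

\bibitem{cw2} D. Chae and J. Wolf, \emph{Localized non blow-up criterion of the Beale-Kato-Majda type for the 3D Euler equations}, arXiv:1711.06415.

\bibitem{che} J. Chen, \emph{Asymptotically self-similar blowup for 3D incompressible Euler with $C^{1,1/3-}$ velocity, I and II}, arXiv:2605.15149 and arXiv:2605.15130.

\bibitem{cmz} D. C\'ordoba, L. Mart\'inez-Zoroa and F. Zheng, \emph{Finite time singularities to the 3D incompressible Euler equations for solutions in $C^\infty(\R^3\setminus\{0\})\cap C^{1,\alpha}\cap L^2$}, arXiv:2308.12197.

\bibitem{dan} R. Danchin, \emph{Axisymmetric incompressible flows with bounded vorticity}, Russian Math. Surveys 62 (2007), 475--496.

\bibitem{elg} T. M. Elgindi, \emph{Finite-time singularity formation for $C^{1,\alpha}$ solutions to the incompressible Euler equations on $\R^3$}, Ann. of Math. 194 (2021), 647--727.

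\bibitem{egm} T. M. Elgindi, T.-E. Ghoul and N. Masmoudi, \emph{On the stability of self-similar blow-up for $C^{1,\alpha}$ solutions to the incompressible Euler equations on $\R^3$}, Camb. J. Math. 9 (2021), 1035--1075.

\bibitem{ik} B. Ingimarson and I. Kukavica, \emph{Lower bounds on the blowup rate of vorticity in the Euler equations}, arXiv:2603.17431.

\bibitem{kat} T. Kato and G. Ponce, \emph{Commutator estimates and the Euler and Navier--Stokes equations}, Comm. Pure Appl. Math. 41 (1988), 891--907.

\bibitem{maj} A. Majda and A. Bertozzi, \emph{Vorticity and Incompressible Flow}, Cambridge University Press, 2002.

\bibitem{swzz} F. Shao, D. Wei, P. Zhang and Z. Zhang, \emph{Self-similar blow-up solutions of $d$-dimensional incompressible Euler equations with $C^{1,(1-2/d)-}$ velocity}, arXiv:2605.19716.

\bibitem{shk} S. Shkoller, \emph{Incompressible Euler blowup below the $C^{1,\frac13}$ threshold}, arXiv:2603.10945.

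\bibitem{ste} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{uy} M. R. Ukhovskii and V. I. Yudovich, \emph{Axially symmetric flows of ideal and viscous fluids filling the whole space}, J. Appl. Math. Mech. 32 (1968), 52--61.

\bibitem{zhe} F. Zheng, \emph{Finite-time blowup of the Euler equation without forcing} (an exposition of a construction by OpenAI), arXiv:2610.02509.

\end{thebibliography}

\end{document}
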